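\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,esint}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\diverg}{div}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Variable paths and Stieltjes integrals with $BV$-coefficients:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hinz, T\"olle and Viitasaari on compositions $\varphi(X)$ of $BV$-functions with variable H\"older paths and on their generalized Lebesgue-Stieltjes integrals. The proof covers the full range of parameters. It rests on two elementary inequalities, one for the kernel $x/|x|^n$ and one for the weight $t^{-\theta}$, and needs neither maximal functions nor mollification nor fine properties of $BV$-functions. As an application we obtain existence and uniqueness by Doss' transformation from a single argument.
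\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We give an elementary proof of the existence and H\"older continuity of generalized Lebesgue-Stieltjes integrals
\begin{equation}\label{E:integral}
\int_0^t\varphi(X_u)\,dY_u,\quad t\in[0,T],
\end{equation}
where $X$ and $Y$ are H\"older paths in $\R^n$ and $\R$, respectively, and $\varphi\in BV_{\loc}(\R^n)$ may be discontinuous and unbounded. The result is due to Hinz, T\"olle and Viitasaari, \cite[Theorem 2.12]{HTV}. Its hypothesis, called variability, asks that a Riesz potential of the gradient measure of $\varphi$ be integrable along $X$. It is the first main result of \cite{HTV} and the foundation of the theory developed there for systems
\begin{equation}\label{E:equation}
X_t=x_0+\int_0^t\sigma(X_u)\,dY_u,\quad t\in[0,T],
\end{equation}
with $BV$-coefficients $\sigma$. Our estimates also shorten the passage from \eqref{E:integral} to \eqref{E:equation}.

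\subsection{Related literature}

The integral in \eqref{E:integral} was introduced by Z\"ahle, \cite{Zahle}, and the function spaces we use go back to Nualart and R\u{a}\c{s}canu, \cite{NR}. For $n=1$ discontinuous $\varphi$ were treated by Chen, Leskel\"a and Viitasaari, \cite{CLV}. See \cite{Yaskov} for an approach by Riemann sums and \cite{TV} for scalar equations.

For general $n$ the proof in \cite[Section 4 and Appendices B, C]{HTV} needs four separate arguments before the integral can be estimated. The composition is defined by means of a density criterion for approximate limits, \cite[Remark 3.82]{AFP}. Its increments are bounded using Poincar\'e's inequality and a pointwise estimate by sharp fractional maximal functions, \cite{AK}. Its integrability comes from a pinning argument. Finally, a weighted norm is controlled by a Hardy inequality for continuous functions of compact support, \cite{Dyda}, which is transferred to $\varphi(X)$ by three successive approximations. These involve the chain rule in $BV$ and bounds for potentials of mollified measures, \cite{Landkof}. The later articles \cite{HTV22,HTV25,HTV25b} extend the theory to Sobolev paths, rough integrals and fields. They continue to work with fractional maximal functions, and \cite{HTV25} also invokes the Hardy estimate of \cite{HTV}.

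\subsection{Brief description of the method}

We write $\varphi$ as the convolution of its gradient measure with a multiple of $K(x)=x/|x|^n$ and estimate increments of $K$ instead of increments of $\varphi$. The geometric mean of the two obvious bounds for these increments is exactly the kernel in the variability condition. This gives the existence of $\varphi(X)$, its integrability and the bound for its increments all at once, Proposition \ref{P:space}. For the weighted norm we write $t^{-\theta}$ as the integral of its derivative and absorb one term. This works for any integrable function on any interval, Lemma \ref{L:time}, so $\varphi$ is never approximated. The three parts of the theorem then correspond to the intervals $(0,T)$, $(0,t)$ and $(a,b)$.

The tools are classical, and our contribution is to show that they suffice. The convolution formula is Sobolev's, see \cite[Chapter V]{Stein}. Two-point inequalities derived from potentials of gradients, and their use for traces, appear in \cite{BH,HM}. For $n=1$ our use of the formula is close to \cite[Proposition 4.6]{CLV}. Inequality \eqref{E:average} below is the $A_1$-property of Riesz kernels, which also underlies \cite[Appendix B]{HTV}. Inequality \eqref{E:Hardy} is a known fractional Hardy inequality, and the idea of proving such inequalities by comparing a function with its averages is known as well, see \cite{KMP}. The routine integrations in time follow \cite{NR,HTV}. In the application to \eqref{E:equation} we characterize the integral by its increments in $L^1$, a point of view borrowed from Besov sewing, \cite{FS}.

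\subsection{Structure of the article}

Section \ref{S:integrals} contains the definitions and the main theorem, and Section \ref{S:equations} states the application to \eqref{E:equation}. The whole proof of the main theorem is in Section \ref{S:proof}, which can be read directly after Section \ref{S:integrals}. The application is proved in Section \ref{S:equationproofs}.

Open Euclidean balls are denoted by $B(x,r)$, averages with respect to Lebesgue measure by $\fint$, and the length of an interval $I$ by $|I|$. H\"older orders lie in $(0,1]$, and $1/\infty=0$. The letter $c$ stands for constants whose value may change from line to line.

\section{Stieltjes integrals with $BV$-coefficients}\label{S:integrals}

\subsection{Variable paths and compositions}

A function $\varphi\in L^1_{\loc}(\R^n)$ belongs to $BV_{\loc}(\R^n)$ if its distributional gradient $D\varphi$ is a vector valued Radon measure. We denote the total variation of this measure by $\|D\varphi\|$. The following notion is \cite[Definition 2.1]{HTV}.

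\begin{definition}\label{D:variable}
Let $s\in(0,1)$ and $p\in[1,\infty]$. A continuous path $X:[0,T]\to\R^n$ is \emph{$(s,p)$-variable} with respect to $\varphi\in BV_{\loc}(\R^n)$ if for some bounded open set $\mathcal U\supset X([0,T])$ the function
\[
t\mapsto\int_{\mathcal U}|X_t-z|^{-n+1-s}\,\|D\varphi\|(dz)
\]
belongs to $L^p(0,T)$.
\end{definition}

A number $\widetilde\varphi(x)$ is the \emph{approximate limit} of $\varphi$ at $x$ if $\fint_{B(x,r)}|\varphi-\widetilde\varphi(x)|\to0$ as $r\to0$. The \emph{composition} $\varphi\circ X=\varphi(X)$ is the function $t\mapsto\widetilde\varphi(X_t)$, modulo null sets. That it is defined almost everywhere is part of what we prove.

\subsection{Existence and regularity of the integral}

For $\theta\in(0,1)$, $p\in[1,\infty)$ and an interval $I\subset(0,T)$ let
\[
[f]_{\theta,p;I}=\Big(\int_I\int_I\frac{|f(t)-f(u)|^p}{|t-u|^{1+\theta p}}\,du\,dt\Big)^{1/p},
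\]
where $I$ is omitted if $I=(0,T)$. As in \cite{HTV}, the spaces $W^{\theta,p}$, $W^{\theta,\infty}$ and $W_0^{\theta,1}$ of functions on $(0,T)$ are defined by the norms
\begin{align*}
\|f\|_{W^{\theta,p}}&=\|f\|_{L^p}+[f]_{\theta,p},\\
\|f\|_{W^{\theta,\infty}}&=\|f\|_{L^\infty}+\esssup_{t\in(0,T)}\int_0^t\frac{|f(t)-f(u)|}{(t-u)^{1+\theta}}\,du,\\
\|f\|_{W_0^{\theta,1}}&=\int_0^T\frac{|f(t)|}{t^\theta}\,dt+[f]_{\theta,1}.
\end{align*}
The norm of the H\"older space $\mathcal C^\gamma$ is the sum of the supremum norm and the H\"older seminorm.

Let $f\in W_0^{\theta,1}$ and $Y\in\mathcal C^\gamma([0,T])$ with $\theta>1-\gamma$. With the fractional derivatives written out, the \emph{generalized Lebesgue-Stieltjes integral} of \cite{Zahle} and \cite[Definition 2.10]{HTV} is
\begin{multline*}
\int_0^Tf\,dY=\frac1{\Gamma(\theta)\Gamma(1-\theta)}\int_0^T
\Big(\frac{f(t)}{t^\theta}+\theta\int_0^t\frac{f(t)-f(u)}{(t-u)^{1+\theta}}\,du\Big)\\
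\times\Big(\frac{Y_T-Y_t}{(T-t)^{1-\theta}}+(1-\theta)\int_t^T\frac{Y_u-Y_t}{(u-t)^{2-\theta}}\,du\Big)\,dt.
\end{multline*}
Its value is the same for all admissible $\theta$, \cite[Proposition 2.1]{Zahle}. The first bracket has $L^1$-norm at most $\|f\|_{W_0^{\theta,1}}$ and the second is bounded by $c\|Y\|_{\mathcal C^\gamma}$, even if all numerators are replaced by their absolute values. So the integral converges absolutely, and
\begin{equation}\label{E:duality}
\Big|\int_0^Tf\,dY\Big|\le c(\theta,\gamma,T)\,\|f\|_{W_0^{\theta,1}}\|Y\|_{\mathcal C^\gamma}.
\end{equation}
One sets $\int_a^bf\,dY=\int_0^T\mathbf 1_{(a,b)}f\,dY$. This integral \emph{exists} if $\mathbf 1_{(a,b)}f\in W_0^{\theta,1}$ for some $\theta\in(1-\gamma,1)$.

We can now state the main theorem, \cite[Theorem 2.12]{HTV}.

\begin{theorem}\label{T:main}
Let $\varphi\in BV_{\loc}(\R^n)$ and $s\in(0,1)$, and let $X\in\mathcal C^\alpha([0,T],\R^n)$ be $(s,1)$-variable with respect to $\varphi$. Then $\varphi\circ X$ is defined almost everywhere, and the following hold.
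\begin{enumerate}
\item[(i)] We have $\varphi\circ X\in W_0^{\beta,1}$ for all $\beta\in(0,\alpha s)$.
\item[(ii)] For $Y\in\mathcal C^\gamma([0,T])$ with $\alpha s+\gamma>1$ the integral \eqref{E:integral} exists for all $t\in[0,T]$.
\item[(iii)] Let $X$ be $(s,p)$-variable with respect to $\varphi$, where $p\in(1,\infty]$, and let $\beta\in(0,\alpha s)$. Then $\varphi\circ X\in W^{\beta,p}$. For $Y\in\mathcal C^\gamma([0,T])$ with $\frac1p<1-\beta<\gamma$ the integral is H\"older continuous of order $1-\beta-\frac1p$, and
\begin{equation}\label{E:mainbound}
\Big\|\int_0^\cdot\varphi(X)\,dY\Big\|_{\mathcal C^{1-\beta-1/p}}\le c(\beta,\gamma,p,T)\,\|\varphi\circ X\|_{W^{\beta,p}}\|Y\|_{\mathcal C^\gamma}.
\end{equation}
\end{enumerate}
\end{theorem}

\section{An application to differential equations}\label{S:equations}

Let $\sigma:\R^n\to\R^{n\times n}$ have entries $\sigma_{jk}\in BV_{\loc}(\R^n)\cap L^\infty(\R^n)$, let $x_0\in\R^n$, and let $Y\in\mathcal C^\gamma([0,T],\R^n)$ with $Y_0=0$. We call a path $X$ \emph{admissible} if, for some $\alpha$ and $s$ with $\alpha s+\gamma>1$, it belongs to $\mathcal C^\alpha([0,T],\R^n)$ and is $(s,1)$-variable with respect to every $\sigma_{jk}$. For such paths Theorem \ref{T:main} gives a meaning to \eqref{E:equation}, component by component. The admissible solutions are the \emph{variability solutions} of \cite{HTV}.

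As in the existence theorems for systems in \cite[Section 3.4]{HTV}, we assume that a Doss transformation, \cite{Doss}, is given. By this we mean a bi-Lipschitz map $F$ of $\R^n$ onto itself whose Jacobian matrix satisfies $\nabla F=\sigma(F)$ almost everywhere.

\begin{theorem}\label{T:Doss}
An admissible path $X$ solves \eqref{E:equation} if and only if
\begin{equation}\label{E:candidate}
X_t=F(Y_t+F^{-1}(x_0)),\quad t\in[0,T].
\end{equation}
\end{theorem}

Given $F$, this yields the uniqueness statement of \cite[Section 3.5]{HTV}, without the restriction $\alpha>\frac12$ made there, and it reduces existence to the variability of \eqref{E:candidate}. We do not revisit the construction of $F$. Among the criteria for variability in \cite{HTV} we only repeat the one used there for planar fractional Brownian motion.

\begin{corollary}\label{C:random}
Let $s\in(0,1)$ and $\gamma>\frac1{1+s}$, and let $Y$ be a process with $Y_0=0$ and paths almost surely in $\mathcal C^\gamma([0,T],\R^n)$. Suppose that for some $\varepsilon\in(0,1-s)$ and $\delta\in(0,n-1+s+\varepsilon)$ and all $x$, $j$, $k$ we have
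\[
\mathbb E\int_0^T|Y_t-x|^{-n+\varepsilon}dt\le c|x|^{-n+\delta},\qquad
\int_{\R^n}|z-x_0|^{-n+1-s-\varepsilon+\delta}\,\|D\sigma_{jk}\|(dz)<\infty.
\]
Then, almost surely, \eqref{E:candidate} is the unique variability solution of \eqref{E:equation}.
\end{corollary}

\section{Proof of the main theorem}\label{S:proof}

\subsection{Riesz potentials and compositions}

Fix $s\in(0,1)$ and put $\lambda=n-1+s$, so that $0<\lambda<n$.

\begin{proposition}\label{P:space}
Let $\psi\in BV_{\loc}(\R^n)$ have compact support, and let
\[
U(x)=\int_{\R^n}|x-z|^{-\lambda}\,\|D\psi\|(dz).
\]
Then $\psi$ has an approximate limit wherever $U$ is finite, and for any two such points $x$, $y$,
\begin{equation}\label{E:twopoint}
|\widetilde\psi(x)|\le c\big(\|D\psi\|(\R^n)+U(x)\big),\qquad
|\widetilde\psi(x)-\widetilde\psi(y)|\le c|x-y|^s\big(U(x)+U(y)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $K(x)=x/|x|^n$ and let $\omega$ be the area of the unit sphere, with $\omega=2$ for $n=1$. In polar coordinates we see that $-\int K\cdot\nabla\zeta=\omega\,\zeta(0)$ for test functions $\zeta$, that is, $\diverg K=\omega\delta_0$. Hence $\sum_iK_i*D_i\psi=\omega\psi$ as distributions. Since $K$ is locally integrable and $D\psi$ is a finite measure of compact support, Fubini's theorem shows that $\psi$ agrees almost everywhere with
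\[
\psi^*(x)=\frac1\omega\int_{\R^n}K(x-z)\cdot D\psi(dz).
\]
If $U(x)<\infty$, then $\|D\psi\|(\{x\})=0$. Since $|K(a)|\le1+|a|^{-\lambda}$, the integral $\psi^*(x)$ then converges absolutely and obeys the first bound in \eqref{E:twopoint}.

For $0<|a|\le|b|$ we have $|K(a)-K(b)|\le2|a|^{1-n}$, and also
\[
|K(a)-K(b)|\le\frac{|a-b|}{|b|^n}+|a|\Big(\frac1{|a|^n}-\frac1{|b|^n}\Big)\le(n+1)\frac{|a-b|}{|a|^n}.
\]
The geometric mean of these bounds with weights $1-s$ and $s$ is at most $(n+1)|a-b|^s|a|^{-\lambda}$. By symmetry,
\[
|K(a)-K(b)|\le(n+1)|a-b|^s\big(|a|^{-\lambda}+|b|^{-\lambda}\big),\quad a,b\ne0.
\]
Taking $a=x-z$ and $b=y-z$ and integrating against $\|D\psi\|(dz)$, we obtain the second bound in \eqref{E:twopoint} for $\psi^*$.

It remains to see that $\psi^*(x)$ is the approximate limit. We have $\fint_{B(a,r)}|b|^{-\lambda}db\le c|a|^{-\lambda}$. Indeed, if $|a|\ge2r$, then $|b|\ge|a|/2$ on the ball. Otherwise the ball lies in $B(0,3r)$, and since $\lambda<n$ the average is at most $cr^{-\lambda}\le c|a|^{-\lambda}$. By Tonelli's theorem,
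\begin{equation}\label{E:average}
\fint_{B(x,r)}U\le c\,U(x),\quad x\in\R^n,\ r>0.
\end{equation}
If $U(x)<\infty$, we average the second bound for $\psi^*$ over $y\in B(x,r)$ and find that $\fint_{B(x,r)}|\psi-\psi^*(x)|\le c\,r^sU(x)$, which tends to zero with $r$.
\end{proof}

\begin{corollary}\label{C:path}
Let $p\in[1,\infty]$ and let $X\in\mathcal C^\alpha([0,T],\R^n)$ be $(s,p)$-variable with respect to $\varphi\in BV_{\loc}(\R^n)$. Then $f=\varphi\circ X$ is defined almost everywhere, and there is some $w\in L^p(0,T)$ such that for all $t$, $u$ outside a null set
\begin{equation}\label{E:path}
|f(t)|\le w(t),\qquad|f(t)-f(u)|\le|t-u|^{\alpha s}\big(w(t)+w(u)\big).
\end{equation}
In particular, $f\in W^{\beta,p}$ for all $\beta\in(0,\alpha s)$.
\end{corollary}

\begin{proof}
Let $\mathcal U$ be as in Definition \ref{D:variable}, take any $\chi\in\mathcal C_c^\infty(\R^n)$ equal to one on $\mathcal U$, and apply Proposition \ref{P:space} to $\psi=\chi\varphi$. On $\mathcal U$ the functions $\psi$ and $\varphi$ have the same gradient measure and the same approximate limits. The complement of $\mathcal U$ has positive distance from $X([0,T])$, so its contribution to $U(X_t)$ is bounded. Therefore $U(X_\cdot)\in L^p(0,T)$, and \eqref{E:twopoint} gives \eqref{E:path} with $w=c(1+U(X_\cdot))$. For $p<\infty$ it follows that
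\[
[f]_{\beta,p}^p\le2^p\int_0^Tw(t)^p\int_0^T|t-u|^{(\alpha s-\beta)p-1}\,du\,dt<\infty.
\]
For $p=\infty$ the integral in the norm of $W^{\beta,\infty}$ is at most $2\|w\|_{L^\infty}\int_0^Tr^{\alpha s-\beta-1}dr<\infty$.
\end{proof}

\subsection{Restriction to intervals}

\begin{lemma}\label{L:time}
Let $\theta\in(0,1)$, $I=(a,b)\subset(0,T)$ and $f\in L^1(0,T)$. Then
\begin{equation}\label{E:restriction}
\|\mathbf 1_If\|_{W_0^{\theta,1}}\le c(\theta)\Big(|I|^{-\theta}\int_I|f|+[f]_{\theta,1;I}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $a'<a$ the integral $A=\int_I|f(t)|(t-a')^{-\theta}dt$ is finite. We insert
\[
(t-a')^{-\theta}=(b-a')^{-\theta}+\theta\int_t^b(u-a')^{-1-\theta}\,du
\]
and use the triangle inequality to get
\[
A\le|I|^{-\theta}\int_I|f|+\theta\int_a^b\int_a^u\frac{|f(t)-f(u)|+|f(u)|}{(u-a')^{1+\theta}}\,dt\,du
\le|I|^{-\theta}\int_I|f|+[f]_{\theta,1;I}+\theta A.
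\]
The last step uses $u-t\le u-a'$ for the first term in the numerator and $u-a\le u-a'$ for the second. Subtracting $\theta A$ and letting $a'\uparrow a$, we arrive at
\begin{equation}\label{E:Hardy}
\int_I\frac{|f(t)|}{(t-a)^\theta}\,dt\le\frac1{1-\theta}\Big(|I|^{-\theta}\int_I|f|+[f]_{\theta,1;I}\Big).
\end{equation}
By reflection the same holds with $b-t$ in place of $t-a$. This proves \eqref{E:restriction}, because
\begin{align*}
\|\mathbf 1_If\|_{W_0^{\theta,1}}&=[f]_{\theta,1;I}+\int_I|f(t)|\Big(t^{-\theta}+2\int_{(0,T)\setminus I}\frac{du}{|t-u|^{1+\theta}}\Big)dt\\
&\le[f]_{\theta,1;I}+\Big(1+\frac2\theta\Big)\int_I|f(t)|\big((t-a)^{-\theta}+(b-t)^{-\theta}\big)\,dt.\qedhere
\end{align*}
\end{proof}

Together with \eqref{E:duality} the lemma shows that for $f\in W^{\theta,1}$ and $Y\in\mathcal C^\gamma([0,T])$ with $\theta>1-\gamma$ the integral over any $I=(a,b)$ exists and satisfies
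\begin{equation}\label{E:increment}
\Big|\int_a^bf\,dY\Big|\le c(\theta,\gamma,T)\,\|Y\|_{\mathcal C^\gamma}\Big(|I|^{-\theta}\int_I|f|+[f]_{\theta,1;I}\Big).
\end{equation}

\subsection{Proof of existence and regularity}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Corollary \ref{C:path} the function $f=\varphi\circ X$ is defined almost everywhere and belongs to $W^{\beta,1}$ for all $\beta\in(0,\alpha s)$. Lemma \ref{L:time} with $I=(0,T)$ and $\theta=\beta$ gives (i). With $I=(0,t)$ and $\theta\in(1-\gamma,\alpha s)$ it gives (ii).

The first claim in (iii) is again Corollary \ref{C:path}. For the second, fix $\theta\in(1-\gamma,\beta)$ and put
\[
g(t)=\int_0^t\frac{|f(t)-f(u)|}{(t-u)^{1+\theta}}\,du.
\]
Then $\|g\|_{L^p}\le c\|f\|_{W^{\beta,p}}$. For $p=\infty$ this is clear. For $p<\infty$ and $\frac1p+\frac1q=1$ it follows from H\"older's inequality,
\[
g(t)\le\Big(\int_0^t\frac{|f(t)-f(u)|^p}{(t-u)^{1+\beta p}}\,du\Big)^{1/p}\Big(\int_0^Tr^{(\beta-\theta)q-1}dr\Big)^{1/q}.
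\]
Since $[f]_{\theta,1;I}\le2\int_Ig$ and $|I|\le T$, the bracket in \eqref{E:increment} is at most
\[
|I|^{1-\theta-1/p}\|f\|_{L^p}+2|I|^{1-1/p}\|g\|_{L^p}\le c\,|I|^{1-\beta-1/p}\|f\|_{W^{\beta,p}}.
\]
The function $t\mapsto\int_0^tf\,dY$ vanishes at zero, and by linearity its increments are the integrals $\int_a^bf\,dY$. This proves \eqref{E:mainbound}.
\end{proof}

\section{Proofs for differential equations}\label{S:equationproofs}

We write $\Delta_hZ_t=Z_{t+h}-Z_t$. For families of functions indexed by $h>0$ the notation $A_h\approx B_h$ means that $\|A_h-B_h\|_{L^1(0,T-h)}=o(h)$ as $h\to0$. A continuous path $Z$ with $\Delta_hZ\approx0$ is constant, since $h^{-1}\int_0^t\Delta_hZ_u\,du\to Z_t-Z_0$ for $t<T$. We use one further basic property of the integral, namely $\int_a^b1\,dY=Y_b-Y_a$ for H\"older continuous $Y$, \cite[Section 2]{Zahle}.

\subsection{Two first order expansions}

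\begin{lemma}\label{L:germ}
In the situation of Theorem \ref{T:main} (ii) let $f=\varphi\circ X$. Then $Z=\int_0^\cdot f\,dY$ is the only continuous path with $Z_0=0$ and $\Delta_hZ\approx f\,\Delta_hY$.
\end{lemma}

\begin{proof}
Uniqueness follows from the preceding remark. Fix $\theta\in(1-\gamma,\alpha s)$. By \eqref{E:Hardy} and its reflection, $|f(t)||t-t_0|^{-\theta}$ is integrable for every $t_0\in[0,T]$. Hence the right hand side of \eqref{E:increment} tends to zero when $I$ shrinks to one of its endpoints, and $Z$ is continuous. Now apply \eqref{E:increment} to $f-f(t)$ on $I=(t,t+h)$. By \eqref{E:path} we obtain, for almost every $t$,
\[
|\Delta_hZ_t-f(t)\Delta_hY_t|\le c\,h^{\alpha s-\theta}\Big(h\,w(t)+\int_t^{t+h}w\Big).
\]
The integral of this over $(0,T-h)$ is at most $c\,h^{1+\alpha s-\theta}\|w\|_{L^1}=o(h)$.
\end{proof}

We return to the setting of Section \ref{S:equations} and put $G=F^{-1}$. Bi-Lipschitz maps are differentiable almost everywhere and preserve null sets, so $\nabla G=\sigma^{-1}$ almost everywhere. In particular $c^{-1}|\xi|\le|\sigma(x)\xi|\le c|\xi|$ for almost all $x$ and all $\xi$, and these bounds pass to approximate limits.

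\begin{lemma}\label{L:Taylor}
If $X$ is admissible with parameters $\alpha$ and $s$, then there is a nonnegative $w\in L^1(0,T)$ such that for every $h$ and almost every $t\in(0,T-h)$
\begin{equation}\label{E:Taylor}
|\Delta_hX_t-\sigma(X_t)\Delta_hG(X)_t|\le c\,|\Delta_hX_t|\min\big\{1,\,h^{\alpha s}(w(t)+w(t+h))\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the diameter of $X([0,T])$. Take a cutoff $\chi$ as in the proof of Corollary \ref{C:path}, common to all $\sigma_{jk}$ and equal to one also on all balls $B(X_t,3R)$. Let $U$ be the sum of the potentials of the functions $\chi\sigma_{jk}$. Then $w=U(X_\cdot)$ is integrable.

Let $x=X_t$ and $y=X_{t+h}$ be points where $U$ is finite, with $r=|x-y|>0$. The left hand side of \eqref{E:Taylor} is $|H(y)-H(x)|$, where $H(z)=z-\widetilde\sigma(x)G(z)$. The map $H$ is Lipschitz, and $\nabla H=(\sigma-\widetilde\sigma(x))\nabla G$ almost everywhere. This gives $|H(y)-H(x)|\le cr$. By \eqref{E:twopoint} it also gives $|\nabla H|\le cr^s(U(x)+U)$ almost everywhere on $B(x,3r)$. Integrating along rays from $v\in\{x,y\}$ and using \eqref{E:average}, we get
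\[
\fint_{B(v,2r)}|H-H(v)|\le2r\int_0^1\Big(\fint_{B(v,2r\tau)}|\nabla H|\Big)d\tau\le c\,r^{1+s}\big(U(x)+U(v)\big).
\]
Both balls $B(v,2r)$ contain $B(x,r)$. Averaging over the latter we conclude that $|H(y)-H(x)|\le c\,r^{1+s}(U(x)+U(y))$, and $r^s\le ch^{\alpha s}$.
\end{proof}

\subsection{Existence and uniqueness of solutions}

\begin{proof}[Proof of Theorem \ref{T:Doss}]
Suppose that $X$ satisfies \eqref{E:equation} or \eqref{E:candidate}. In either case $X_0=x_0$ and $|\Delta_hX|\le ch^\gamma+R_h$ with some $0\le R_h\approx0$. In the first case this follows from Lemma \ref{L:germ} and the boundedness of $\sigma(X)$, and in the second we can take $R_h=0$. So \eqref{E:Taylor} is at most $c\,h^{\gamma+\alpha s}(w(t)+w(t+h))+cR_h(t)$. Since $\gamma+\alpha s>1$, it follows that
\[
\Delta_hX-\sigma(X)\Delta_hY\approx\sigma(X)\,\Delta_h\big(G(X)-Y\big).
\]
By Lemma \ref{L:germ} the left hand side is $\approx0$ if and only if \eqref{E:equation} holds. Since $\sigma(X)$ and its inverse are bounded, the right hand side is $\approx0$ if and only if $G(X)-Y$ is constant, which is \eqref{E:candidate}.
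\end{proof}

\begin{proof}[Proof of Corollary \ref{C:random}]
The path \eqref{E:candidate} is almost surely in $\mathcal C^\gamma$, and $\gamma s+\gamma>1$. It remains to check variability, for which we follow \cite{HTV}. Since $F$ is bi-Lipschitz,
\[
\mathbb E\int_0^T|X_t-x|^{-n+\varepsilon}dt\le c\,|G(x)-G(x_0)|^{-n+\delta}\le c\,|x-x_0|^{-n+\delta}.
\]
For $a,b>0$ with $a+b<n$ the convolution of $|\cdot|^{-n+a}$ and $|\cdot|^{-n+b}$ is a positive multiple of $|\cdot|^{-n+a+b}$, \cite[Chapter V, Section 1.1]{Stein}. Convolution with $|\cdot|^{-n+1-s-\varepsilon}$ therefore yields
\[
\mathbb E\int_0^T|X_t-z|^{-n+1-s}dt\le c\,|z-x_0|^{-n+1-s-\varepsilon+\delta},\quad z\in\R^n.
\]
The right hand side is $\|D\sigma_{jk}\|$-integrable. By Tonelli's theorem $X$ is almost surely admissible, and Theorem \ref{T:Doss} applies.
\end{proof}

\end{document}
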